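# Complete level mixing from one linear sweep of a two-band Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a single linear sweep of the Stark force makes the propagator of a clean two-band Bose-Hubbard ring asymptotically Haar distributed. The sweep rate is the only quantity averaged over. The result holds for any $N\ge3$ bosons on a prime number $L\ge5$ of sites, in a limit of weak force and weak interactions. We determine which interband couplings make the mixing extend over the whole translation-invariant sector. The random-matrix value of the Shannon entropy, the relaxation of observables and an explicit rate equation follow.

## I. Introduction

Whether a given many-body Hamiltonian thermalizes under a simple drive can usually be decided only numerically. Bosons in a tilted lattice are a standard example, and their random-matrix statistics are well documented by exact diagonalization [1,2]. Parra-Murillo, Madroñero and Wimberger [3] added a second band and swept the force linearly through an interband resonance. For six bosons on five sites they found that the Shannon entropy in the instantaneous eigenbasis saturates near $0.94\ln D$, with $D$ the Hilbert-space dimension, and that few-body observables reach their microcanonical values. They also found that nonlocal dipole couplings spoil their protocol for lifting a Mott state into the upper band. Random-matrix behavior of ramp propagators has since been seen numerically in quantum annealers [4].

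Analytical results rest on additional ingredients. Convergence to Haar statistics is known for stochastic driving [5], for sequences with freshly drawn parameters at each step [6], and for Fibonacci sequences of generic gates [7]. Three random evolution times suffice for unitary designs if the eigenbases are taken to be random [8]. The exact form factor of the kicked Ising chain involves a disorder average [9]. Theories of repeated Landau-Zener transitions [10,11], including a recent one for the diagonal entropy [12], take the phases between crossings to be random.

Here we derive the randomness from the Hamiltonian of Ref. [3] and one linear ramp. We obtain the limiting distribution of the entire propagator, which fixes all moments and covers every initial state. To our knowledge, no such result has been proved before for a single ramp of an interacting lattice model.

Several tools are borrowed. Trading a one-parameter average for an average over a torus of phases comes from quantum graphs [13]. The matching at a crossing follows rigorous Landau-Zener theory [14]. Prime lengths were used to exclude degeneracies in Ref. [15], and the representation argument in our last step is classical [16]. The new elements are the independence of the phases along a linear ramp and the proof that the resulting transitions generate the full unitary group.

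## II. Two-band model and minimal couplings

A force $F$ tilts the lattice by $\omega=2\pi F$ per site ($\hbar=1$). A gauge transformation replaces the tilt by the phase $\theta(t)=\int_0^t\omega\,dt'$, after which the chain can be closed into a ring. With $q_k=2\pi k/L$ and $k\in\mathbb Z_L$, the Hamiltonian of Ref. [3] is

$$H=K(\theta)+H_{\rm int}+\omega\sum_k\big[C(q_k+\theta)\,a_k^\dagger b_k+{\rm h.c.}\big],\tag{1}$$

$$K(\theta)=\sum_k\Big\{\big[-\tfrac\Delta2-J_a\cos(q_k+\theta)\big]\hat n_{a,k}+\big[\tfrac\Delta2-J_b\cos(q_k+\theta)\big]\hat n_{b,k}\Big\},$$

$$H_{\rm int}=\sum_l\Big[\tfrac{W_a}2a_l^{\dagger2}a_l^2+\tfrac{W_b}2b_l^{\dagger2}b_l^2+2W_x\,a_l^\dagger a_l\,b_l^\dagger b_l+\tfrac{W_x}2\big(b_l^{\dagger2}a_l^2+{\rm h.c.}\big)\Big].$$

Here $l$ labels sites, and $C(q)=\sum_\mu C_\mu e^{i\mu q}$ collects finitely many dipole couplings.

We work with $N$ bosons at zero total quasimomentum. This sector has dimension $D$ and contains the Mott states. Its basis consists of the momentum Fock states $|n\rangle$, where $n=\sum_mn_me_m$ and $m=(\beta,k)$ runs over the $2L$ modes. The operator $K$ is diagonal, with entries $K_n$. The upper-band population is $M=\sum_kn_{b,k}$.

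We assume that $N\ge3$, that $L\ge5$ is prime, and that $\Delta>0$ and $J_a>0>J_b$. We also assume that $\Delta/J_a$ and $J_b/J_a$ are algebraically independent, which holds for almost all values.

Level differences have the form $K_n-K_{n'}=h_{n-n'}$. For any integer vector $\chi$ with zero sum,

$$h_\chi(\theta)=\Delta\sum_k\chi_{b,k}-{\rm Re}\big[(J_az_a+J_bz_b)e^{i\theta}\big],\qquad z_\beta=\sum_k\chi_{\beta,k}e^{iq_k}.\tag{2}$$

*For $\chi\ne0$, the function $h_\chi$ is not identically zero and has only simple zeros.* Otherwise $\Delta^2(\sum_k\chi_{b,k})^2=|J_az_a+J_bz_b|^2$. Algebraic independence then gives $z_a=z_b=\sum_k\chi_{b,k}=0$. For prime $L$, $z_\beta=0$ forces $\chi_{\beta,k}$ to be independent of $k$, and hence $\chi=0$.

The protocol has a small parameter $\epsilon$ and a fixed ratio $\kappa>1$:

- (i) The tilt rises linearly from $\epsilon$ to $\kappa\epsilon$ at the rate $\dot\omega=u\epsilon^2$, with $u\le1$.
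- (ii) The tilt is then held until $\theta$ reaches a multiple of $2\pi$. This leaves the populations of the final Floquet states unchanged.
- (iii) The couplings are on the Landau-Zener scale: $W_\beta=g\sqrt\epsilon\,w_\beta$ with fixed nonzero $w_a,w_b,w_x$, and $C_\mu=C^0_\mu+g\epsilon^{-1/2}c_\mu$. The choice $c_\mu=0$ describes fixed dipole couplings.

The ramp ends at $\theta_1=(\kappa^2-1)/2u$, so it lasts $\theta_1/2\pi$ Bloch periods. Put $\sigma=\omega/\epsilon=\min(\sqrt{1+2u\theta},\kappa)$. The propagator obeys

$$i\partial_\theta U=\Big[\frac{K+g\sqrt\epsilon\,B}{\epsilon\sigma}+Y^0\Big]U,\qquad B=V+\sigma Y.\tag{3}$$

Here $V$ is $H_{\rm int}$ with $w_\beta$ in place of $W_\beta$. The operators $Y$ and $Y^0$ are the sum over $k$ in Eq. (1) with $c(q)=\sum_\mu c_\mu e^{i\mu q}$ and $C^0(q)$ in place of $C(q)$. From now on, $U$ without arguments denotes the propagator of the complete protocol.

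Join two Fock states by an edge if their levels cross at an angle where $B_{nn'}\neq0$. We call the connected components *blocks*. When $\Delta<J_a-J_b$, the two bands cross at $\pm q_*$, where $\cos q_*=-\Delta/(J_a-J_b)$. There are three cases:

- **(a)** If $\Delta>J_a-J_b$, the blocks are the $N+1$ manifolds of fixed $M$.
- **(b)** If $\Delta<J_a-J_b$ and $c(q_*)=c(-q_*)=0$, the blocks are the two classes of even and odd $M$.
- **(c)** If $\Delta<J_a-J_b$ and $c(q_*)$ or $c(-q_*)$ is nonzero, the whole sector is one block.

To see this, consider a collision $\chi$ that conserves $M$. Then $h_\chi$ has zero mean, so the collision is always an edge. Such collisions can move all momentum onto one particle, and they connect each manifold.

A move that changes $M$ by one or two has a crossing only if $\Delta<J_a-J_b$, by Eq. (2). Under that condition, pair exchange at $k=0$ connects $M$ to $M+2$. The move $a_k\to b_k$ crosses at $q_k+\theta=\pm q_*$, and it connects $M$ to $M+1$ exactly in case (c).

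Let $\mathcal G$ be the group of block-diagonal unitaries. Let $\langle\cdot\rangle$ denote the average over $u$ with any fixed probability density supported in $(0,\bar u]$, however narrow.

**Theorem.** *There is $g_0>0$ such that the following holds for $0<g\le g_0$. Let $f$ be continuous on $U(D)$ and unchanged under right multiplication by a separate phase in each block. Then*

$$\limsup_{\epsilon\to0}\Big|\langle f(U)\rangle-\int_{\mathcal G}f\,d\mu_{\rm Haar}\Big|\le e_f(\bar u),\qquad\lim_{\bar u\to0}e_f(\bar u)=0.\tag{4}$$

*If $f$ is a polynomial in the matrix elements and their conjugates, $e_f$ decays exponentially in $1/\bar u$, that is, in the number of Bloch periods.*

Up to one phase per block, the sweep therefore produces an independent circular unitary ensemble (CUE) on each block. The dipole couplings matter only through $c(\pm q_*)$. In this regime the on-site term alone suffices for complete mixing, and no nonlocal term is required.

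## III. Level mixing along the sweep

We prove the theorem in five steps. A *crossing* is an angle at which $K$ is degenerate. There are finitely many crossings per period, say $p$. Constants in $O(\cdot)$ may depend on the fixed model parameters, but not on $\epsilon$, $g$, $u$ or the position along the ramp. The symbol $o(1)$ refers to $\epsilon\to0$ at fixed $u$ and $g$.

### A. Evolution between crossings

First set $Y^0=0$. Since all zeros are simple, the level separations of $K$ are at least a constant times the distance $d(\theta)$ to the nearest crossing.

For $d\ge\sqrt\epsilon$ and small $g$, perturbation theory gives a unitary $\Omega$ that diagonalizes $K+g\sqrt\epsilon B$, with eigenvalues $E_n$. The eigenvectors of $K$ do not depend on $\theta$, so

$$\Omega-1=O(g\sqrt\epsilon/d),\qquad\partial_\theta\Omega=O(g\sqrt\epsilon/d^2).$$

In the frame $\Omega$, the generator is diagonal apart from $\Omega^\dagger\partial_\theta\Omega$. On an interval where $d\ge d_0\ge\sqrt\epsilon$, integration gives

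$$U(\theta,\theta')={\rm diag}\Big(e^{-i\int_{\theta'}^\theta E_n/\epsilon\sigma}\Big)+O(g\sqrt\epsilon/d_0).\tag{5}$$

Write $U(\theta)=U(\theta,0)$. Let $I$ be an open interval without crossings, let $\bar x\in I$, and let $X(\theta)$ be bounded and continuous on $I$. Uniformly over subintervals $I'\subset I$,

$$\int_{I'}U(\theta)^\dagger X\,U(\theta)\,d\theta=U(\bar x)^\dagger\Big[\int_{I'}X_{\rm diag}\,d\theta\Big]U(\bar x)+o(1).\tag{6}$$

Indeed, discard arbitrarily small neighborhoods of the ends of $I$ and insert Eq. (5). The off-diagonal terms have nonstationary phases and vanish by the Riemann-Lebesgue lemma.

Integration by parts shows that two bounded generators give the same propagator up to $o(1)$ if their primitives agree uniformly up to $o(1)$. We use this in the interaction picture. Since $Y^0$ has no diagonal part, Eq. (6) shows that it changes $U$ only by $o(1)$. We therefore omit it.

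The blocks are asymptotically invariant. Let $\Pi$ project on a block, and define $\Xi_{nn'}=[B,\Pi]_{nn'}/(K_n-K_{n'})$ and $\Xi_{nn}=0$. By the definition of the blocks, the numerator vanishes at every zero of the denominator. Hence $\Xi$ and its derivative are bounded. From $[K,\Xi]=[B,\Pi]$ we get

$$\partial_\theta\big[U(\theta)^\dagger(\Pi-g\sqrt\epsilon\,\Xi)U(\theta)\big]=-\frac{ig^2}\sigma U(\theta)^\dagger[B,\Xi]U(\theta)+O(\sqrt\epsilon).$$

The diagonal of $[B,\Xi]$ vanishes because $B_{nn'}\Xi_{n'n}=\Xi_{nn'}B_{n'n}$. By Eq. (6), every limit point of $U(\theta,\theta')$ as $\epsilon\to0$ commutes with $\Pi$.

### B. Passage through a crossing

Many pairs of levels may cross at the same angle $x$. Take an interval with $x$ in its interior and no other crossing. Every limit point of the propagator over this interval has the form

$$S=\Lambda'\big[1-igA+O(g^{4/3})\big]\Lambda,\tag{7}$$

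where $\Lambda$ and $\Lambda'$ are diagonal unitaries. For distinct levels that cross at $x$,

$$A_{nn'}=B_{nn'}(x)\sqrt{\frac{2\pi}{\sigma|\alpha|}}\;e^{i\frac\pi4{\rm sgn}\,\alpha},\qquad\alpha=\partial_\theta(K_n-K_{n'})(x).\tag{8}$$

All other entries of $A$ vanish.

To derive this, put $\theta=x+\sqrt\epsilon\,s$ and $R=g^{-1/3}$. For $|s|\ge R$, Eq. (5) gives diagonal factors with error $O(g/R)$.

For $|s|\le R$, use the interaction picture of $K+g\sqrt\epsilon\,V_{\rm diag}$. The generator in the variable $s$ is $O(g)$, so all Dyson terms beyond the first sum to $O(g^2R^2)$. In the first term, noncrossing pairs contribute $o(1)$. With $\lambda=V_{nn}-V_{n'n'}$, a crossing pair contributes in the limit

$$-\frac{ig}\sigma B_{nn'}(x)\int_{-R}^Re^{i(\alpha s^2/2+g\lambda s)/\sigma}ds=-igA_{nn'}+O(g/R+g^3).$$

All errors are $O(g^{4/3})$, which proves Eq. (7).

### C. Independence of the phases

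Choose $u$ such that $\theta_1$ is neither a crossing nor a multiple of $2\pi$. Let $x_1<\dots<x_\nu$ be the crossings in $(0,\theta_1)$. Put $x_0=0$, $x_{\nu+1}=\theta_1$ and $I_j=(x_j,x_{j+1})$. Cutting the evolution at the midpoints of the $I_j$ gives

$$U_u=S_{\nu+1}S_\nu\cdots S_0.$$

For $1\le j\le\nu$, the factor $S_j$ contains only the crossing $x_j$.

Now shift $u$ to $u+\epsilon y$. The function $1/\sigma$ is Lipschitz in $u$, so the change of the generator converges boundedly and almost everywhere to $y\Psi(\theta)$. Here $\Psi=-\theta\sigma^{-3}K(\theta)$ for $\theta<\theta_1$, and $\Psi=0$ afterwards. Since $\Psi$ is diagonal, Eq. (6) yields

$$U_{u+\epsilon y}=S_{\nu+1}e^{-iy\psi_\nu}S_\nu\cdots S_1e^{-iy\psi_0}S_0+o(1),\qquad\psi_j=\int_{I_j}\Psi\,d\theta.\tag{9}$$

Each $e^{-iy\psi_j}$ lies in the torus $\mathcal T$ of mode phases $\exp(-i\sum_m\varphi_m\hat n_m)$.

**Lemma 1.** *For all but countably many $u$, the flow $y\mapsto(e^{-iy\psi_0},\dots,e^{-iy\psi_\nu})$ equidistributes in $\mathcal T^{\nu+1}$, modulo a global phase in each factor.*

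*Proof.* Let $\chi_0,\dots,\chi_\nu$ be integer vectors with zero sum, not all zero. Let $h=h_{\chi_j}$ on $I_j$. By Weyl's criterion we need

$$G(u)=\int_0^{\theta_1(u)}h(\theta)\,\theta\,(1+2u\theta)^{-3/2}d\theta\ne0.$$

There are countably many choices of $\nu$ and the $\chi_j$, and $G$ is analytic on the interval of $u$ that belongs to $\nu$. It suffices to show that $G$ does not vanish identically there.

Write $G=G_1+G_2$, where

$$G_1=\int_0^{x_\nu}(h-h_{\chi_\nu})\,\theta\,(1+2u\theta)^{-3/2}d\theta,$$

$$G_2=u^{-2}\int_0^{(\kappa^2-1)/2}h_{\chi_\nu}(s/u)\,s\,(1+2s)^{-3/2}ds.$$

The function $G_1$ is holomorphic outside $(-\infty,-1/2x_\nu]$, and in particular near $u=0$. The function $G_2$ is entire in $1/u$ and vanishes at $u=\infty$.

Suppose that $G\equiv0$. By analytic continuation, $G_2=-G_1$ is bounded near $u=0$, so Liouville's theorem gives $G_2\equiv0$. The Taylor coefficients of $G_2$ in $1/u$ are positive multiples of the derivatives of $h_{\chi_\nu}$ at zero. Thus $h_{\chi_\nu}\equiv0$.

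Then $G_1\equiv0$ as well. Its Taylor coefficients at $u=0$ show that all moments of $\theta h(\theta)$ on $[0,x_\nu]$ vanish, so $h=0$ almost everywhere. By the statement after Eq. (2), every $\chi_j$ is zero, a contradiction. ∎

### D. The transitions generate all unitaries

We have no control over the diagonal factors in Eq. (7). The next lemma therefore allows them to be arbitrary. Let $A_1,\dots,A_p$ be the matrices (8) of one period, each evaluated at any $\sigma_j\in[1,\kappa]$. Let $\tilde A_j=\Lambda_j^\dagger A_j\Lambda_j$ with any diagonal unitaries $\Lambda_j$.

**Lemma 2.** *The complex Lie algebra $\mathfrak a$ generated by the operators $\hat n_m$ and $[\tilde A_j,\hat n_m]$ contains $\mathfrak{sl}(\mathcal C)$ for every block $\mathcal C$.*

*Proof.* The algebra is closed under adjoints. Decomposing it under the commuting maps ${\rm ad}\,\hat n_m$ shows that it contains, for every move $\delta$ and every $j$,

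$$E_\delta=\sum_n(\tilde A_j)_{n+\delta,n}\,|n+\delta\rangle\langle n|.$$

Choose $j$ such that $\delta$ is an edge at that crossing. The difference $K_{n+\delta}-K_n$ is independent of $n$. Up to a nonzero constant and $n$-dependent phases, $E_\delta$ is therefore the bosonic monomial that performs the move. The phases cancel in the diagonal operator $d_\delta=[E_\delta^\dagger,E_\delta]\in\mathfrak a$.

Every block contains a manifold $M$, and since $N\ge3$ we have $N-M\ge2$ or $M\ge2$. The argument is symmetric in the bands, so assume $N-M\ge2$. Set

$$n^*=(N-M)e_{a,0}+Me_{b,0},\qquad\delta=e_{a,1}+e_{a,-1}-2e_{a,0}.$$

For any collision $\chi$, the map ${\rm ad}\,d_\chi$ multiplies the term $n$ of $E_\delta$ by the increment $d_\chi(n+\delta)-d_\chi(n)$. Hence $\mathfrak a$ contains the sum of those terms whose increments all agree with those of $n^*$. Three families of collisions show that only $n=n^*$ qualifies. We abbreviate $n_{a,k}$ as $n_k$ and drop nonzero constant factors.

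1. Take $\chi=2e_{a,j}-e_{a,k}-e_{a,s}$, with $2j=k+s$, $s\in\{0,\pm1\}$ and $j,k\notin\{0,\pm1\}$. Then
$$d_\chi=n_kn_s(n_j+1)(n_j+2)-(n_k+1)(n_s+1)n_j(n_j-1).$$
The increment is proportional to $n_k(4n_j+2)-n_j(n_j-1)$, which is zero for $n^*$.

   Every $k\notin\{0,\pm1\}$ admits such an $s$. Otherwise the three values $(k+s)/2$ would be $0,\pm1$, and summing them would give $3k=0$ in $\mathbb Z_L$.

   Choose $k\notin\{0,\pm1\}$ with the largest occupation. If $n_k>0$, then $n_j\le n_k$ makes the expression above positive. So $n_k=0$ for all $k\notin\{0,\pm1\}$.

2. Take $\chi=e_{a,2}+e_{a,-2}-2e_{a,0}$. Since $n_{\pm2}=0$, we have $d_\chi=n_0(n_0-1)$, with increment $6-4n_0$. So $n_0=N-M$.

3. Take $\chi=e_{a,2}+e_{b,k-2}-e_{a,0}-e_{b,k}$. Since $n_2=0$, the increment is $-2n_{b,k}(n_{b,k-2}+1)$. This forces $n_{b,k}=0$ for $k\ne0$, and then $n_{b,0}=M$.

The particle number now gives $n=n^*$, so $|n^*+\delta\rangle\langle n^*|\in\mathfrak a$.

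Next take $\delta'=e_{a,2}+e_{a,-2}-e_{a,1}-e_{a,-1}$. Because $\langle n^*|E_{\delta'}=0$, a commutator with $E_{\delta'}$ produces $|n^*+\delta+\delta'\rangle\langle n^*|$. Thus $\mathfrak a$ contains $\mathfrak{sl}$ on three states.

Finally, suppose that $\mathfrak a$ contains $\mathfrak{sl}$ on a set $\Sigma$ of at least three Fock states. Let an edge lead from $n\in\Sigma$ to $n+\chi\notin\Sigma$. For distinct $n',n''\in\Sigma\setminus\{n\}$,

$$\big[[E_\chi,|n\rangle\langle n'|],\,|n'\rangle\langle n''|\big]=\langle n+\chi|E_\chi|n\rangle\;|n+\chi\rangle\langle n''|\ne0.$$

The new state can therefore be added to $\Sigma$. Repeating this exhausts the block. ∎

Now let $S_1,\dots,S_p$ be any block-diagonal unitaries of the form (7) for one period. Put $Q_j=S_j\cdots S_1$ and $Q_0=1$. Each $Q_j$ is diagonal up to $O(g)$, so for suitable $\Lambda_j$

$$g^{-1}\big(Q_j^\dagger\hat n_mQ_j-Q_{j-1}^\dagger\hat n_mQ_{j-1}\big)=i[\tilde A_j,\hat n_m]+O(g^{1/3}).\tag{10}$$

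By Lemma 2, finitely many iterated commutators of the unperturbed generators span $\bigoplus_{\mathcal C}\mathfrak{sl}(\mathcal C)$. This property survives small block-diagonal perturbations. The parameters $\Lambda_j$ and $\sigma_j$ range over a compact set, so one perturbation radius works for all of them. This fixes $g_0$.

For $g\le g_0$, the tori $Q_j^\dagger\mathcal TQ_j$ with $0\le j\le p$ consequently generate a dense subgroup of $\bar{\mathcal G}$, the quotient of $\mathcal G$ by the block phases.

### E. Convergence to Haar measure

Let $\tau$ be a nontrivial irreducible unitary representation of $\bar{\mathcal G}$. Let $P$ project on its $\mathcal T$-invariant vectors. We claim that

$$\big\|P\tau(S_p)P\cdots P\tau(S_1)P\big\|\le1-\gamma_\tau,\qquad\gamma_\tau>0.\tag{11}$$

If the norm were one, some unit vector would pass through every projection without loss. It would be invariant under all the tori $Q_j^\dagger\mathcal TQ_j$, and hence under $\bar{\mathcal G}$. This is impossible. At fixed $g$ the admissible tuples $(S_1,\dots,S_p)$ form a compact set, so $\gamma_\tau$ is uniform along the ramp and independent of $u$.

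Translations are continuous in $L^1$. For every fixed $\eta>0$ we therefore have

$$\langle f(U_u)\rangle=\Big\langle\frac1\eta\int_0^\eta f(U_{u+\epsilon y})\,dy\Big\rangle+o(1).\tag{12}$$

Fix $u$ as in Lemma 1. Every sequence $\epsilon\to0$ has a subsequence along which all $S_j$ converge. The limits are block diagonal, and those with $1\le j\le\nu$ obey Eq. (7).

Insert Eq. (9) into the inner average of Eq. (12) and let $\eta\to\infty$. By Lemma 1, the factors $e^{-iy\psi_j}$ become independent and uniform on $\mathcal T$. The convergence is uniform in the $S_j$, which range over a compact set. The average of $\tau(U)$ becomes

$$\tau(S_{\nu+1})P\tau(S_\nu)P\cdots P\tau(S_0),$$

and its norm is at most $(1-\gamma_\tau)^{\lfloor\nu/p\rfloor}$. Moreover,

$$\lfloor\nu/p\rfloor\ge\frac{\kappa^2-1}{4\pi\bar u}-2.$$

By the Peter-Weyl theorem, $f$ restricted to $\mathcal G$ is uniformly approximated by finite sums of matrix coefficients of $\bar{\mathcal G}$. For polynomial $f$, one such sum is exact. The trivial representation gives the Haar integral, and every other one obeys the exponential bound just found. Fatou's lemma, applied first to $\epsilon\to0$ and then to $\eta\to\infty$, carries the estimate through the average over $u$. This proves the theorem. ∎

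For $M=0$ the argument needs only the $a$ modes. It therefore also proves the CUE limit for the ordinary one-band Bose-Hubbard ring.

## IV. Quantum thermodynamics

The convergence in Eq. (4) is uniform over compact families of functions. The initial state and the measurement basis may thus depend on $\epsilon$, provided they do not depend on $u$. In particular, we may measure in the Floquet basis of the final force. Unless stated otherwise, limits below mean $\epsilon\to0$ followed by $\bar u\to0$.

**Shannon entropy.** Let $\psi$ lie in a block of dimension $D_{\mathcal C}$ with projector $\Pi$. For an orthonormal basis $\{\phi_i\}$, put $p_i=|\langle\phi_i|U\psi\rangle|^2$ and $S_{\rm sh}=-\sum_ip_i\ln p_i$.

For a Haar vector in the block, $p_i$ is $r_i=\|\Pi\phi_i\|^2$ times a ${\rm Beta}(1,D_{\mathcal C}-1)$ variable. Since $\sum_ir_i=D_{\mathcal C}$, integration gives

$$\langle S_{\rm sh}\rangle\simeq\sum_{j=2}^{D_{\mathcal C}}\frac1j-\frac1{D_{\mathcal C}}\sum_ir_i\ln r_i\;\ge\;\sum_{j=2}^{D_{\mathcal C}}\frac1j,\tag{13}$$

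where $\simeq$ means that the difference tends to zero.

In case (c) all $r_i=1$. The mean deficit from $\ln D$ is then less than $0.423$, for every initial state and every admissible $N$ and $L$. By Markov's inequality, the deficit exceeds $s$ for at most a fraction $0.423/s$ of the rates. For $N=6$ and $L=5$ we have $D=1001$, and Eq. (13) gives $0.939\ln D$, the value reported in Ref. [3].

Case (b) includes fixed dipole couplings. For odd $N$, exchanging the bands shows that $D_{\mathcal C}=D/2$, so the bound on the deficit increases only by $\ln2$.

**Observables.** For a Hermitian operator $O$, the first two Haar moments show that $\langle U\psi|O|U\psi\rangle$ has limiting mean ${\rm Tr}(\Pi O)/D_{\mathcal C}$. Its limiting variance over the rates is at most $\|O\|^2/(D_{\mathcal C}+1)$. For large blocks, a single run at a typical rate is therefore microcanonical. This covers the band population and the two-body observables studied in Ref. [3].

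**Level statistics and eigenstates.** If the protocol is repeated as a sawtooth, $U$ is the Floquet operator of that periodic drive. In case (c), its eigenphase differences and eigenprojectors converge in distribution to those of the CUE. This follows because they are continuous at simple spectra, which have full Haar measure.

For a Haar vector, an expectation value deviates from ${\rm Tr}\,O/D$ by more than $s\|O\|$ with probability at most $2e^{-c_*Ds^2}$, where $c_*>0$ is universal [17]. A union bound shows that, with limiting probability at least $1-1/D$, *all* eigenstates are thermal to within a constant times $\|O\|\sqrt{\ln D/D}$.

**State transfer.** In case (c), the fraction of rates that reach any given target with fidelity above $1-\xi$ tends to $\xi^{D-1}>0$. A suitably tuned linear sweep thus lifts the Mott state into the upper band to any desired accuracy, with the nonlocal couplings present. Such rates are rare, and the argument does not locate them.

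**Relaxation rates.** Concentrate $u$ around $g^2\hat u$ with vanishing relative width, and let $\epsilon\to0$ and then $g\to0$. The averaged momentum Fock populations at the end of the protocol converge to those obtained by integrating, over the duration of the ramp,

$$\dot P_n=\sum_{n'\ne n}\Gamma_{nn'}(P_{n'}-P_n),\qquad\Gamma_{nn'}=\sum_x\frac{g^2\epsilon\,|B_{nn'}(x)|^2}{|\partial_\theta(K_n-K_{n'})(x)|}.\tag{14}$$

The sum runs over the crossings of the pair in one period.

To prove this, note that $\mathcal T$ distinguishes all Fock states. The independent phases therefore erase all coherences, and each crossing acts on the populations by the doubly stochastic matrix $|S_{nn'}|^2$. By Eq. (7), its off-diagonal entries are $g^2|A_{nn'}|^2+O(g^{7/3})$.

There are $O(g^{-2})$ crossings, so the errors add up to $O(g^{1/3})$. The two end factors are diagonal up to $O(gR)=O(g^{2/3})$, by the estimates of Sec. III B. Multiplying the transition probabilities by the number $\omega/2\pi$ of periods per unit time, and passing from Riemann sums to integrals, gives Eq. (14).

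## V. Conclusions and perspectives

We have shown that one linear sweep of a clean interacting lattice model produces full random-matrix statistics. The ramp makes the dynamical phases independent, and the collisions turn them into arbitrary unitaries. The mixing covers the whole sector exactly when the bands cross and the scaled dipole coupling is nonzero at a crossing point.

The limit is taken at fixed $N$ and $L$, and we give no estimate of how small $\epsilon$ and $g_0$ must be as the system grows. Case (c) requires a dipole energy $\omega C_\mu$ comparable to the interactions. Fixed $C_\mu$ lead to case (a) or (b).

The simulations of Ref. [3] use separated bands, a low-order resonance and interactions comparable to the hopping. That parameter regime is not covered by our proof. Reaching it, and obtaining bounds uniform in system size, remain open problems.
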